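\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{noname}{}[section]

\title{\bf\Large Detecting an induced subdivision of $K_4$ with shortest holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Le's theorem that an induced subdivision of $K_4$ can be found in polynomial time. The running time improves from $O(n^9)$ to $O(n^7)$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $n$ is the number of vertices of the input graph. A \emph{subdivision} of a graph arises by inserting any number of vertices of degree two into its edges. An \emph{ISK4} in a graph $G$ is an induced subgraph of $G$ that is a subdivision of the complete graph $K_4$. If there is none, $G$ is \emph{ISK4-free}.

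L\'ev\^eque, Maffray and Trotignon \cite{LMT12} proved a decomposition theorem for ISK4-free graphs, but their recognition remained open. It is an instance of the problem of detecting an induced subdivision of a fixed graph $H$. That problem is polynomial when $H$ is $K_{2,3}$ \cite{CS10} or the net \cite{CST13}, and NP-complete when $H$ is $K_5$ \cite{LLMT09} or a certain graph of maximum degree three \cite{ABPT25}. Le \cite{Le19} settled the case of $K_4$ with an $O(n^9)$ algorithm, and we know of no other proof. We give a simpler one, with a better bound.

\begin{noname} \label{main}
The following task can be carried out within the stated time.
\begin{itemize}
\item \emph{\bf Input}: A graph $G$.
\item \emph{\bf Output}: An ISK4 in $G$, or the conclusion that $G$ is ISK4-free.
\item \emph{\bf Running time}: $O(n^7)$.
\end{itemize}
\end{noname}

The outer framework is Le's. After treating a few degenerate ISK4's directly, one guesses a vertex $u$ of the ISK4 with three pairwise non-adjacent neighbors, and then deletes irrelevant vertices one at a time. The test for irrelevance, which counts the neighbors of a vertex along paths between the neighbors of $u$, also comes from \cite{Le19}.

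The difficulty is to find a vertex to delete. Le takes a minimum connected subgraph containing the three neighbors of $u$, classifies how other vertices attach to it, and gives separate case analyses and algorithms for the resulting structures, called antennas and cables. We replace all this by one statement, \ref{key}: in an ISK4-free graph, the vertex of a shortest hole through $u$ that is nearest to the third neighbor of $u$ always passes the test. The proof needs no classification of attachments, only the fact that every vertex has at most two neighbors in the hole. It uses no outside result except shortest path algorithms.

\section{Preliminaries}

We identify an induced subgraph with its vertex set. \emph{Paths} are induced, while cycles may have chords. A \emph{hole} is an induced cycle of length at least four. We write $aPb$ for the subpath of a path $P$ between $a$ and $b$. In an ISK4, the four vertices of degree three are the \emph{branch vertices}, and the six paths corresponding to the edges of $K_4$ are the \emph{branches}.

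Following \cite{CLSSTV19}, a vertex $v$ outside an induced cycle $C$ is \emph{linked} to $C$ if there are three paths from $v$ to $C$, pairwise sharing only $v$ and each meeting $C$ only in its last vertex, whose union with $C$ is an induced subgraph. This union is an ISK4. In particular:

\begin{enumerate}[(A)]
\item In an ISK4-free graph, no vertex has exactly three neighbors in a hole.
\end{enumerate}

A vertex $u$ is a \emph{root} of a graph if it has exactly three neighbors, they are pairwise non-adjacent, and no vertex other than $u$ is adjacent to all three.

\begin{enumerate}[(A),start=2]
\item If $u$ is a root and a cycle $K$ uses the edge $ut$, then $V(K)$ includes a hole through $u$ and $t$.
\end{enumerate}

To see this, take a shortest path in $V(K)\setminus u$ from $t$ to the set of the other neighbors of $u$, and add $u$.

A cycle \emph{bypasses} a vertex $c$ if it does not contain $c$ and contains at most three neighbors of $c$.

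We reduce \ref{main} to the following rooted version.

\begin{noname} \label{rooted}
The following task can be carried out within the stated time.
\begin{itemize}
\item \emph{\bf Input}: A graph $G$ and a root $u$ of $G$.
\item \emph{\bf Output}: An ISK4 in $G$, or the conclusion that no ISK4 in $G$ has $u$ as a branch vertex.
\item \emph{\bf Running time}: $O(n^3)$.
\end{itemize}
\end{noname}

\begin{noname} \label{rootless}
If a subdivision $H$ of $K_4$ has no root, then one of its branches contains all but at most three of its vertices.
\end{noname}

\begin{proof}
If every branch vertex lies in a triangle, then $H$ has at least two triangles. So five branches are single edges, and the sixth misses only two vertices.

Otherwise, some branch vertex $u$ has pairwise non-adjacent neighbors $x,y,z$. As $u$ is not a root, they have a second common neighbor $v$, which is a branch vertex too. So at most two of $x,y,z$ are branch vertices. At most one of them has degree two, since only one branch joins $u$ to $v$. Hence we may assume that the branch vertices are $u,v,x,y$, and the branch from $x$ to $y$ misses only $u,v,z$.
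\end{proof}

\begin{proof}[Proof of \ref{main} by \ref{rooted}]
First, consider every set $S$ of at most three vertices and every two vertices $x,y\notin S$. Find, if there is one, a path $P$ from $x$ to $y$ in $G\setminus S$ whose interior vertices have no neighbor in $S$, and output $S\cup P$ if it is an ISK4. This takes $O(n^5\cdot n^2)$ time. If some ISK4 $H$ has no root, we succeed when $x,y$ are the ends of the branch given by \ref{rootless} and $S$ is the rest of $H$, because replacing that branch by $P$ gives an ISK4 again.

Next, consider every vertex $u$ and every three pairwise non-adjacent neighbors $x,y,z$ of $u$. Obtain $G'$ from $G$ by deleting each vertex outside $\{u,x,y,z\}$ that is adjacent to $u$ or to all of $x,y,z$. Then $u$ is a root of $G'$, and we run Algorithm \ref{rooted} on $(G',u)$. This takes $O(n^4\cdot n^3)$ time. If some ISK4 $H$ has a root $u$ with neighbors $x,y,z$, then $H$ lies in the corresponding $G'$, so that call outputs an ISK4.

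If neither stage outputs an ISK4, then $G$ is ISK4-free.
\end{proof}

Section \ref{S:holes} proves the structural statement behind \ref{rooted}, and Section \ref{S:algo} gives the algorithm.

\section{Clean holes and their feet} \label{S:holes}

Throughout this section, $G$ is ISK4-free and $u$ is a root of $G$ whose neighbors lie in one component of $G\setminus u$. A hole $D$ through $u$ contains exactly two neighbors of $u$. We call them $x$ and $y$, and call the third neighbor $z$. We say that $D$ is \emph{clean} if $z$ has no neighbor in $D\setminus u$ and every vertex of $G$ has at most two neighbors in $D$.

\begin{noname} \label{shorten}
If a hole $D$ through $u$ is not clean, then $D\cup\{v\}$ includes a shorter hole through $u$, for some vertex $v$ that either is $z$ or has at least four neighbors in $D$.
\end{noname}

\begin{proof}
Let $P=D\setminus u$. By (B), it suffices to find a shorter cycle through $u$. Suppose that $z$ has a neighbor $p$ in $P$. Since $u$ is a root, $p\notin\{x,y\}$ and we may assume that $p$ is not adjacent to $y$. The cycle $uzpPxu$ gains $z$ and loses at least two vertices of $D$.

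Otherwise, some vertex $v\notin D\cup\{z\}$ has at least three neighbors in $D$, and so at least four by (A). They all lie in $P$. Replace the part of $P$ strictly between the first and the last of them by $v$.
\end{proof}

A \emph{stem} of a clean hole $D$ is a path in $G\setminus u$ that starts at $z$ and whose last vertex is its only vertex with a neighbor in $D\setminus u$. Stems exist, since every path from $z$ to $x$ in $G\setminus u$ begins with one. A stem has at least two vertices and is disjoint from $D$, so $z$ is its only vertex adjacent to $u$.

The next proof uses the familiar fact that three vertices can be connected either through a center or through a triangle, which also appears in \cite{Le19}.

\begin{noname} \label{foot}
Every clean hole $D$ has a vertex $f\neq u$, called its \emph{foot}, such that the last vertex of every stem of $D$ has $f$ as its only neighbor in $D$.
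\end{noname}

\begin{proof}
Let $Q$ be a stem with last vertex $w$. If $w$ has two neighbors in $D$, then it is linked to $D$ by these two edges and $wQzu$. So it has exactly one, say $f$.

Suppose that another stem $Q'$ ends at a vertex $w'$ whose unique neighbor in $D$ is $f'\neq f$. Then $w'\notin Q$. Walk along $Q'$ from $w'$ to the first vertex $v$ with a neighbor in $Q$. The path $vQ'w'$ is disjoint from $Q$, and the only edges from these two paths to $D$ are $zu$, $wf$ and $w'f'$. Let $q_1$ and $q_2$ be the first and last neighbors of $v$ along $Q$.
\begin{itemize}
\item If $q_1=q_2$, then $q_1$ is linked to $D$ by $q_1Qzu$, $q_1Qwf$ and $q_1vQ'w'f'$.
\item If $q_1,q_2$ are distinct and non-adjacent, then $v$ is linked to $D$ by $vq_1Qzu$, $vq_2Qwf$ and $vQ'w'f'$.
\item If $q_1,q_2$ are adjacent, then the triangle $q_1q_2v$ is joined to $D$ by the disjoint paths $q_1Qzu$, $q_2Qwf$ and $vQ'w'f'$. The vertices $u,f,f'$ cut the hole $D$ into three arcs, one of which has length at least two. After we discard the interior of that arc, the common end of the other two arcs is linked to the triangle.
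\end{itemize}
Each case gives an ISK4, a contradiction.
\end{proof}

\begin{noname} \label{third}
If $D$ is a clean hole with foot $f$, then no hole through $u$ and $z$ bypasses $f$.
\end{noname}

\begin{proof}
Suppose that $R$ is such a hole. By (A), $f$ has at most two neighbors in $R$. The path $R\setminus u$ goes from $z$ to $x$ or $y$ and avoids $f$. Follow it from $z$ to the first vertex $w$ with a neighbor in $D\setminus\{u,f\}$, and let $Q$ be the path traversed. Then $Q$ is disjoint from $D$ and begins with a stem. By \ref{foot}, the last vertex $b$ of this stem is adjacent to $f$, and $b\neq w$. Thus $b$ is the first neighbor of $f$ along $Q$. Let $b'$ be the last one.

If $w$ has two neighbors in $D\setminus f$, then it is not adjacent to $f$, as $D$ is clean. It is then linked to $D$ by these two edges and $wQb'f$. So $w$ has exactly one neighbor $p$ in $D\setminus f$. If $b=b'$, then $b$ is linked to $D$ by $bf$, $bQzu$ and $bQwp$.

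Hence $b\neq b'$, and these are the only neighbors of $f$ in $R$. In particular $f$ is not adjacent to $u$, so it is an interior vertex of the path $P=D\setminus u$. By symmetry, assume that $p$ lies in $xPf$. Then $f$ is linked to the hole $uzQwpPxu$ by $fb$, $fb'$ and a third path, namely $fp$ if $f$ is adjacent to $p$, and $fPyu$ otherwise. This is a contradiction.
\end{proof}

Holes that avoid $z$ need no further case analysis, because \ref{third} can be applied to them as well.

\begin{noname} \label{key}
Let $C$ be a shortest hole through $u$. Then $C$ is clean, and no hole through $u$ bypasses its foot.
\end{noname}

\begin{proof}
By \ref{shorten}, $C$ is clean. Let $c$ be its foot, and suppose that $R$ is shortest among the holes through $u$ that bypass $c$. By \ref{third}, $R$ contains the same two neighbors $x,y$ of $u$ as $C$ does. By (A), $c$ has at most two neighbors in $R$. If $R$ is not clean, then \ref{shorten} gives a shorter hole through $u$ in $R\cup\{v\}$ with $v\neq c$, and this hole still bypasses $c$. So $R$ is clean. Its foot $r$ differs from $c$, since $c\notin R$.

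From now on we use only that $C$ and $R$ are clean holes through $x,u,y$ with distinct feet, so their roles are symmetric. Follow a path of $G\setminus u$ from $z$ towards $x$, up to the first vertex $w$ with a neighbor in $(C\cup R)\setminus u$. The path $Q$ traversed is disjoint from $C\cup R$ and is a stem of one of the two holes, say of $C$. Thus $w$ is adjacent to $c$.

One of the two arcs of $C$ from $c$ to $u$ avoids $r$, and together with $Q$ it forms a cycle using the edge $uz$. This cycle bypasses $r$, because $r$ has at most two neighbors in $C$ and none in $Q\setminus w$. By (B), some hole through $u$ and $z$ bypasses $r$, contrary to \ref{third} applied to $R$.
\end{proof}

\section{Proof of \ref{rooted}} \label{S:algo}

Now $G$ is any graph with a root $u$. The algorithm is a single loop.

\begin{enumerate}
\item If $u$ has fewer than three neighbors, or they do not lie in one component of $G\setminus u$, stop: no ISK4 has $u$ as a branch vertex.
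\item Find a shortest hole $C$ through $u$, and let $z$ be the neighbor of $u$ outside $C$. Find a shortest path from $z$ to $C\setminus u$ in $G\setminus u$, and let $c$ be its last vertex.
\item If some hole $R$ through $u$ bypasses $c$, stop: $G$ has an ISK4. Otherwise, delete $c$ from $G$ and return to Step 1.
\end{enumerate}

\paragraph{Correctness.} Whenever Step 2 is reached, $u$ is still a root. If the current graph is ISK4-free, then $C$ is clean and the path of Step 2, without $c$, is a stem of $C$. So $c$ is the foot of $C$, and by \ref{key} we do not stop in Step 3. The answer of Step 3 is therefore correct.

Now let $H$ be an ISK4 in the current graph with branch vertex $u$, and suppose that $c\in H$. The three cycles of $H$ that correspond to the triangles of $K_4$ at $u$ have only $u$ in common, so one of them avoids $c$. It bypasses $c$, since $c$ has at most three neighbors in $H$. By (B), we stop in Step 3. Hence no vertex of $H$ is ever deleted. As $H\setminus u$ is connected, the answer of Step 1 is correct too.

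\paragraph{Running time.} There are at most $n$ rounds, and each takes $O(n^2)$ time. Indeed, $C\setminus u$ is a shortest path among those joining two neighbors of $u$ in $G\setminus u$, so Steps 1 and 2 need a bounded number of breadth-first searches. For Step 3, give weight $1$ to the neighbors of $c$ and weight $0$ to all other vertices. Running Dijkstra's algorithm in $G\setminus\{u,c\}$ for each pair of neighbors of $u$ other than $c$, we find a lightest cycle through $u$ in $G\setminus c$, if there is one. By (B), $R$ exists exactly when such a cycle has weight at most three, and the cycle then yields $R$.

\paragraph{Finding the ISK4.} So far we can decide in $O(n^7)$ time whether a graph has an ISK4. This already finds one in $O(n^8)$ time: examine the vertices in turn, and delete each whose removal leaves a graph with an ISK4.

For the stated bound, note that Section \ref{S:holes} uses ISK4-freeness only to rule out explicitly described linked vertices. So when we stop in Step 3, we run the proof of \ref{key} on $C$, $c$ and $R$, as follows.
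\begin{itemize}
\item At each use of (A), test whether some vertex has exactly three neighbors in the hole concerned, and if so output that ISK4.
\item Instead of choosing $R$ shortest, shorten it by \ref{shorten} until it is clean or contains $z$. It still bypasses $c$, and minimality was used for nothing else.
\item Read the foot of a clean hole off one stem (for $C$, the stem from Step 2). Check this stem and every later one as in the proof of \ref{foot}, which gives an ISK4 if the check fails.
\end{itemize}
Unless an ISK4 appears earlier, we arrive at a clean hole whose foot is bypassed by a hole through $u$ and $z$, and the proof of \ref{third} gives an ISK4. There are at most $n$ shortenings and a bounded number of other steps, each taking $O(n^2)$ time. This proves \ref{rooted}, and with it \ref{main}. \qed

\section{Conclusion}

Le \cite{Le19} suggested that a running time of $O(n^7)$ might be reached with the help of the decomposition theorem of \cite{LMT12}. The algorithm above reaches it with shortest paths alone. Le also asked whether induced subdivisions of every fixed graph of maximum degree three can be detected in polynomial time. Aboulker, Bonnet, Picavet and Trotignon \cite{ABPT25} showed that this fails unless P${}={}$NP. Their example is not planar, and they conjecture a positive answer to the following.

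\medskip
\noindent\textbf{Open question.} Is the detection of an induced subdivision of $H$ polynomial for every fixed planar graph $H$ of maximum degree three?

\end{document}
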